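\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Nil}{\mathrm{Nil}_3}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dual quadratic differentials in a complex frame]{A short proof of the duality of Abresch--Rosenberg differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53A10; Secondary 53C30}
\keywords{Constant mean curvature, homogeneous 3-manifolds, conformal duality, quadratic differentials, Heisenberg group}

\begin{document}

\begin{abstract}
We give a short proof of Manzano's theorem that the conformal duality between surfaces of constant mean curvature $H$ in $\mathbb{E}(\kappa,\tau)$ and spacelike surfaces of constant mean curvature $\tau$ in $\mathbb{L}(\kappa,H)$ takes the Abresch--Rosenberg differential to its Lorentzian analogue. Once the vertical vector of the Lorentzian frame is multiplied by $-i$, dual immersions have the same complex derivative, and the ambient connections differ only by the substitution of $-iH$ for $\tau$. We also show that the negativity of the Gauss curvature of entire minimal graphs in Heisenberg space follows from this theorem and Cheng and Yau's estimate by the triangle inequality.
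\end{abstract}

\maketitle

\section{Introduction}

Abresch and Rosenberg~\cite{AR,AR2} discovered that every surface of constant mean curvature $H$ (an $H$-surface, for short) in the homogeneous space $\mathbb{E}(\kappa,\tau)$ carries a holomorphic quadratic differential. Fern\'andez and Mira~\cite{FM} used it to classify the entire minimal graphs in the Heisenberg space $\Nil(\tau)=\mathbb{E}(0,\tau)$. In another direction, Lee~\cite{Lee} extended a construction of Calabi~\cite{Calabi} to a conformal duality that pairs $H$-graphs in $\mathbb{E}(\kappa,\tau)$ with spacelike $\tau$-graphs in the Lorentzian space $\mathbb{L}(\kappa,H)$.

The two theories were linked by Manzano~\cite[Theorem~2.3]{Man}, who introduced an explicit quadratic differential on the Lorentzian side and proved that it equals the Abresch--Rosenberg differential of the dual surface. As applications, he recovered Fern\'andez and Mira's classification and showed that entire minimal graphs in $\Nil(\tau)$, $\tau\neq0$, have negative Gauss curvature. His proof of the equality expands both second fundamental forms in graph coordinates, differentiates the nonlinear system relating the two graphs, and compares the results in a long computation, which is only outlined. The particular pair formed by $\Nil(\tau)$ and the Lorentz--Minkowski space $\mathbb{L}^3=\mathbb{L}(0,0)$ has recently been revisited in~\cite{Man26}, along with the harmonic Gauss maps available in that case.

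Our purpose is to prove Manzano's theorem for all $\kappa$, $\tau$ and $H$ without that computation (Theorem~\ref{thm:differential}). We work in a complex frame in which $\mathbb{L}(\kappa,H)$ has formally the structure equations of $\mathbb{E}(\kappa,-iH)$. The two second fundamental forms can then be compared without computing either of them. Besides the definition of the duality, the argument uses only the Koszul formula and linear algebra in $\C^3$.

The factor $-i$ comes from the flat case. L\'opez, L\'opez and Souam~\cite{LLS} related minimal and maximal surfaces by changing the Weierstrass data $(\phi_1,\phi_2,\phi_3)$ into $(\phi_1,\phi_2,-i\phi_3)$, and the role of the Hopf differential in this correspondence was studied by Ara\'ujo and Leite~\cite{AL}. Lee showed that it coincides with Calabi's. He also proved, for general $\kappa,\tau,H$, that dual surfaces share their conformal parameters and that their complex Gauss maps differ by a factor $i$, see~\cite{Lee,Lee2}. Passing between signatures by complexification is the familiar Wick rotation, see for instance~\cite{PV}. What we add is the observation that, applied to the moving frame, it also compares the second derivatives of dual immersions.

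The proof is contained in Section~\ref{sec:duality}, and the remaining sections deal with the two applications. In Section~\ref{sec:bernstein} we recall how the Bernstein problem is solved in~\cite{Man}. In Section~\ref{sec:curvature} we obtain the curvature estimates by a pointwise argument, which dispenses with the Jacobi equation and the gradient estimate for the angle function used in~\cite{Man,Man26}.

\section{The conformal duality}\label{sec:duality}

We follow the notation of~\cite{Man}. Given $\kappa,\tau,H\in\R$, let $\lambda=(1+\frac{\kappa}{4}(x^2+y^2))^{-1}$, and let $\Omega_\kappa\subset\R^2$ be the set where $\lambda$ is defined and positive. The spaces $\mathbb{E}(\kappa,\tau)$ and $\mathbb{L}(\kappa,H)$ are modeled on $\Omega_\kappa\times\R$ by declaring that
\begin{align*}
 E_1&=\tfrac{1}{\lambda}\partial_x-\tau y\partial_z,& E_2&=\tfrac{1}{\lambda}\partial_y+\tau x\partial_z,&E_3&=\partial_z,\\
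 \widetilde E_1&=\tfrac{1}{\lambda}\partial_x+H y\partial_z,&\widetilde E_2&=\tfrac{1}{\lambda}\partial_y-H x\partial_z,& \widetilde E_3&=\partial_z,
\end{align*}
respectively, are positive orthonormal frames, with $\widetilde E_3$ timelike. The field $\partial_z$ commutes with all of these, and
\begin{equation}\label{eqn:brackets}
\begin{aligned}
 {[E_1,E_2]}&=-\tfrac{\kappa}{2}yE_1+\tfrac{\kappa}{2}xE_2+2\tau E_3,\\
 [\widetilde E_1,\widetilde E_2]&=-\tfrac{\kappa}{2}y\widetilde E_1+\tfrac{\kappa}{2}x\widetilde E_2-2H\widetilde E_3.
\end{aligned}
\end{equation}
Both spaces fiber over the surface $\mathbb{M}^2(\kappa)$ of constant curvature $\kappa$ by $(x,y,z)\mapsto(x,y)$. For $\kappa>0$ the models are only local, which is enough for the local statements of this section.

\subsection{The duality in coordinates}
Consider a graph $z=u(x,y)$ in $\mathbb{E}(\kappa,\tau)$ and a graph $z=v(x,y)$ in $\mathbb{L}(\kappa,H)$. Their tangent planes are spanned by $\{E_1+\alpha E_3,E_2+\beta E_3\}$ and $\{\widetilde E_1+\widetilde\alpha\widetilde E_3,\widetilde E_2+\widetilde\beta\widetilde E_3\}$, where
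\[
\alpha=\tfrac{u_x}{\lambda}+\tau y,\qquad \beta=\tfrac{u_y}{\lambda}-\tau x,\qquad
\widetilde\alpha=\tfrac{v_x}{\lambda}-Hy,\qquad \widetilde\beta=\tfrac{v_y}{\lambda}+Hx.
\]
The graphs are called \emph{dual} when Lee's \emph{twin relations} hold:
\begin{equation}\label{eqn:twin}
(\widetilde\alpha,\widetilde\beta)=\tfrac{1}{\omega}(-\beta,\alpha),\qquad\text{where }\omega=(1+\alpha^2+\beta^2)^{1/2}.
\end{equation}
(These are the signs used in the proof of~\cite[Theorem~2.3]{Man}. The opposite signs displayed in~\cite[\S2.1]{Man} are a misprint, as noted in~\cite{Man26}.) The upward unit normals of dual graphs are therefore
\begin{equation}\label{eqn:N}
N=\tfrac1\omega(-\alpha E_1-\beta E_2+E_3),\qquad
\widetilde N=-\beta\widetilde E_1+\alpha\widetilde E_2+\omega\widetilde E_3.
\end{equation}
Two immersions of a surface $\Sigma$ are \emph{dual} if they have the same projection to $\mathbb{M}^2(\kappa)$ and locally parametrize dual graphs. We always orient $\Sigma$ by this projection, so that the rotation $J$ of angle $\frac\pi2$ is the cross product with the upward normal. The existence of duals, which is needed only for the applications, is given by the next result.

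\begin{theorem}[Conformal duality~\cite{Lee,Man17}]\label{thm:duality}
On a simply connected Riemann surface, every nowhere vertical conformal $H$-immersion into $\mathbb{E}(\kappa,\tau)$ is dual to a spacelike conformal $\tau$-immersion into $\mathbb{L}(\kappa,H)$, and conversely. Each determines the other up to a vertical translation.
\end{theorem}

\subsection{Holomorphic quadratic differentials}
Let $X:\Sigma\to\mathbb{E}(\kappa,\tau)$ and $\widetilde X:\Sigma\to\mathbb{L}(\kappa,H)$ be conformal immersions, and let $\overline\nabla$ and $\widetilde\nabla$ be the ambient Levi-Civita connections. In a conformal parameter $\zeta$, set
\[
p=\langle\overline\nabla_{X_\zeta}X_\zeta,N\rangle,\quad h=\langle X_\zeta,E_3\rangle,\qquad
\widetilde p=\langle\widetilde\nabla_{\widetilde X_\zeta}\widetilde X_\zeta,\widetilde N\rangle,\quad \widetilde h=\langle\widetilde X_\zeta,\widetilde E_3\rangle,
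\]
where metrics and connections are extended $\C$-bilinearly. Since $Y-iJY=2\,\df\zeta(Y)\,\partial_\zeta$ for every tangent vector $Y$, the differentials defined in~\cite{Man} are
\begin{equation}\label{eqn:Q}
X^*Q_{a,b}=4(ap+bh^2)\,\df\zeta^2,\qquad
\widetilde X^*\widetilde Q_{\widetilde a,\widetilde b}=4(\widetilde a\widetilde p+\widetilde b\widetilde h^2)\,\df\zeta^2.
\end{equation}
There the constants $a,b,\widetilde a,\widetilde b\in\C$ are subject to
\begin{equation}\label{eqn:ab}
(\kappa-4\tau^2)a+2(H+i\tau)b=0,\qquad(\kappa+4H^2)\widetilde a+2i(H+i\tau)\widetilde b=0.
\end{equation}
The first condition makes $Q_{a,b}$ the Abresch--Rosenberg differential, which is holomorphic on $H$-surfaces~\cite{AR,AR2}. When $\kappa=\tau=H=0$ both conditions are void, and it is understood, as in~\cite{Man}, that one takes the classical Hopf differentials, i.e., $b=\widetilde b=0$.

\begin{theorem}\label{thm:differential}
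For all $\kappa,\tau,H\in\R$, dual conformal immersions $X:\Sigma\to\mathbb{E}(\kappa,\tau)$ and $\widetilde X:\Sigma\to\mathbb{L}(\kappa,H)$ satisfy
\begin{equation}\label{eqn:main}
\widetilde h=ih,\qquad -i\widetilde p=p+2(H-i\tau)h^2.
\end{equation}
In particular, if~\eqref{eqn:ab} holds, $\widetilde a=-ia$ and $(\kappa-4\tau^2)\widetilde b+(\kappa+4H^2)b=0$, then
\[X^*Q_{a,b}=\widetilde X^*\widetilde Q_{\widetilde a,\widetilde b}.\]
\end{theorem}

\begin{proof}
We identify complex tangent vectors of the two spaces with their coordinates in the frames
\[\{E_1,E_2,E_3\}\qquad\text{and}\qquad\{\widetilde E_1,\widetilde E_2,-i\widetilde E_3\}.\]
Both metrics become the bilinear product $U\cdot W=U_1W_1+U_2W_2+U_3W_3$ of $\C^3$. By~\eqref{eqn:brackets}, vector fields $U,W$ with constant coordinates satisfy
\[[W,U]=(W_1U_2-W_2U_1)\left(-\tfrac\kappa2y,\tfrac\kappa2x,2t\right),\]
with $t=\tau$ in the first space and $t=-iH$ in the second. For such fields, and for either connection $\nabla$, the Koszul formula reduces to $\nabla_UU\cdot W=[W,U]\cdot U$. Hence
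\begin{equation}\label{eqn:koszul}
\nabla_UU=\left(\tfrac\kappa2(xU_2-yU_1)+2tU_3\right)U^*,\qquad\text{where }U^*=(U_2,-U_1,0).
\end{equation}

\emph{First derivatives.} Let $\phi$ and $n=\frac1\omega(-\alpha,-\beta,1)$ be the coordinates of $X_\zeta$ and $N$, so that $h=\phi_3$. The identity $JX_\zeta=iX_\zeta$ reads $n\times\phi=i\phi$, and its third component is
\begin{equation}\label{eqn:J}
n\cdot\phi^*=\tfrac1\omega(\beta\phi_1-\alpha\phi_2)=ih.
\end{equation}
As $\widetilde X$ has the same projection as $X$, Equations~\eqref{eqn:twin} and~\eqref{eqn:J} give
\begin{equation}\label{eqn:same}
\widetilde X_\zeta=\phi_1\widetilde E_1+\phi_2\widetilde E_2+(\widetilde\alpha\phi_1+\widetilde\beta\phi_2)\widetilde E_3
=\phi_1\widetilde E_1+\phi_2\widetilde E_2+\phi_3(-i\widetilde E_3).
\end{equation}
Thus $\widetilde X_\zeta$ also has coordinates $\phi$, and $\widetilde h=ih$.

\emph{Second derivatives.} By the Leibniz rule, the coordinates $V$ of $\overline\nabla_{X_\zeta}X_\zeta$ and $\widetilde V$ of $\widetilde\nabla_{\widetilde X_\zeta}\widetilde X_\zeta$ are both obtained by adding $\phi_\zeta$ to~\eqref{eqn:koszul} evaluated at $U=\phi$. Only $t$ changes from one to the other, so
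\begin{equation}\label{eqn:V}
\widetilde V=V-2(\tau+iH)h\,\phi^*.
\end{equation}

\emph{Normal components.} Differentiating $\langle\widetilde X_\zeta,\widetilde X_\zeta\rangle=0$ shows that $\widetilde V$ lies in the plane $\phi^\perp\subset\C^3$. This plane is spanned by $\phi$ and $n$, because $\phi\neq0$, $\phi\cdot\phi=n\cdot\phi=0$ and $n\cdot n=1$. By~\eqref{eqn:N}, the normal vector $-i\widetilde N$ has coordinates $\widetilde n=(i\beta,-i\alpha,\omega)$, and it too satisfies $\widetilde n\cdot\phi=0$ and $\widetilde n\cdot n=1$. So $\widetilde n$ and $n$ define the same linear form on $\phi^\perp$, and~\eqref{eqn:V} and~\eqref{eqn:J} yield
\[-i\widetilde p=\widetilde n\cdot\widetilde V=n\cdot\widetilde V=p-2i(\tau+iH)h^2=p+2(H-i\tau)h^2.\]

This proves~\eqref{eqn:main}. Consequently, the differentials~\eqref{eqn:Q} agree provided that
\begin{equation}\label{eqn:constants}
\widetilde a=-ia,\qquad b+\widetilde b=2(H-i\tau)a.
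\end{equation}
For $\widetilde a=-ia$, the second condition in~\eqref{eqn:ab} reads $2(H+i\tau)\widetilde b=(\kappa+4H^2)a$. Adding the first one gives $2(H+i\tau)(b+\widetilde b)=4(H^2+\tau^2)a$, which implies~\eqref{eqn:constants} unless $H=\tau=0$. In that case we need $b+\widetilde b=0$, which is the last hypothesis if $\kappa\neq0$ and follows from our convention if $\kappa=0$.
\end{proof}

\begin{corollary}
If $\widetilde a$ and $\widetilde b$ satisfy~\eqref{eqn:ab}, then $\widetilde Q_{\widetilde a,\widetilde b}$ is holomorphic on every spacelike $\tau$-surface in $\mathbb{L}(\kappa,H)$.
\end{corollary}

\begin{proof}
The constants $a,b$ defined by~\eqref{eqn:constants} satisfy~\eqref{eqn:ab}. Hence $\widetilde Q_{\widetilde a,\widetilde b}$ is locally the Abresch--Rosenberg differential of the dual $H$-surface given by Theorem~\ref{thm:duality}.
\end{proof}

\begin{remark}
The proof of~\eqref{eqn:main} does not use that $\tau$ and $H$ are constant, and the terms containing $\kappa$ cancel merely because they are the same in both lines of~\eqref{eqn:brackets}. Therefore~\eqref{eqn:main} also holds for the duality of~\cite{LeeMan}, in which the base is an arbitrary Riemannian surface and $\tau$ and $H$ are functions on it.
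\end{remark}

\section{The Bernstein problem}\label{sec:bernstein}

Let $\kappa=H=0$ and $\tau>0$. Then~\eqref{eqn:main} becomes
\begin{equation}\label{eqn:nil}
p-2i\tau h^2=-i\widetilde p,
\end{equation}
so the Abresch--Rosenberg differential $Q=Q_{1,-2i\tau}$ in $\Nil(\tau)$ corresponds to the Hopf differential $\widetilde Q=\widetilde Q_{-i,0}$ in $\mathbb{L}^3$. From here the classification of entire minimal graphs is deduced exactly as in~\cite{Man}.

Let $q$ be a holomorphic quadratic differential on $\Sigma$, the unit disk or $\C$. The results of Wan and Au~\cite{Wan,WanAu}, together with those of Cheng and Yau~\cite{CY}, state that there is a conformal parametrization $\widetilde X:\Sigma\to\mathbb{L}^3$ of an entire spacelike $\tau$-graph with $\widetilde X^*\widetilde Q=q$ if and only if $(\Sigma,q)\neq(\C,0)$. Moreover, these parametrizations form a single orbit of the group $\mathrm{Iso}_0(\mathbb{L}^3)$ of isometries preserving orientation and time orientation.

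\begin{proposition}[\cite{FM,Man}]
There is a conformal parametrization $X:\Sigma\to\Nil(\tau)$ of an entire minimal graph with $X^*Q=q$ if and only if $(\Sigma,q)\neq(\C,0)$. These parametrizations are the duals of the elements of a single orbit of $\mathrm{Iso}_0(\mathbb{L}^3)$.
\end{proposition}

\begin{proof}
Dual immersions have the same projection, so Theorem~\ref{thm:duality} pairs entire graphs with entire graphs. By~\eqref{eqn:nil}, they satisfy $X^*Q=\widetilde X^*\widetilde Q$.
\end{proof}

\section{Curvature estimates for entire graphs}\label{sec:curvature}

The Gauss curvature $K$, the shape operator $A$ and the angle function $\nu=\langle N,E_3\rangle$ of a surface in $\Nil(\tau)$ are related by the Gauss equation~\cite{Dan}
\begin{equation}\label{eqn:gauss}
K=\det(A)+\tau^2-4\tau^2\nu^2.
\end{equation}
As in~\cite{Man,Man26}, the global ingredient is Cheng and Yau's estimate~\cite{CY}, see also~\cite{Treibergs}: the shape operator $\widetilde A$ of an entire spacelike $\tau$-graph in $\mathbb{L}^3$ satisfies $|\widetilde A|^2\leq4\tau^2$.

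\begin{theorem}[\cite{Man}]\label{thm:curvature}
If $\kappa+4H^2=0$ and $\kappa-4\tau^2\neq0$, then every entire $H$-graph in $\mathbb{E}(\kappa,\tau)$ satisfies
\[-4(H^2+\tau^2)\nu^2\leq K\leq-3(H^2+\tau^2)\nu^4<0.\]
\end{theorem}

\begin{proof}
The graph is complete and simply connected. Daniel's correspondence~\cite{Dan} immerses it isometrically and minimally in $\Nil(\sqrt{H^2+\tau^2})$ with the same angle function, and a complete nowhere vertical minimal surface in Heisenberg space is an entire graph~\cite[Theorem~3.1]{DH}. We may thus assume that $\kappa=H=0$ and $\tau>0$.

Write the metrics of the graph and of its dual as $\mu^2|\df\zeta|^2$ and $\widetilde\mu^2|\df\zeta|^2$. The tangent part of $E_3$ has squared length $1-\nu^2$, so $4|h|^2=\mu^2(1-\nu^2)$. By~\eqref{eqn:same}, we get $\widetilde\mu^2=\mu^2-4|h|^2=\mu^2\nu^2$. Put $k=2|p|/\mu^2$ and $d=2|\widetilde p|/\widetilde\mu^2$, which are half the differences of the principal curvatures of the two surfaces. Then $\det(A)=-k^2$ and $|\widetilde A|^2=2\tau^2+2d^2$, so Cheng and Yau's estimate says that $d\leq\tau$. The triangle inequality in~\eqref{eqn:nil} gives
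\[|\tau(1-\nu^2)-d\nu^2|\leq k\leq\tau(1-\nu^2)+d\nu^2\leq\tau.\]
Inserting the upper bound for $k$ in~\eqref{eqn:gauss}, we obtain $K\geq-4\tau^2\nu^2$. Inserting the lower bound, and using $\nu^2\geq\nu^4$, we obtain
\[-K\geq2\tau(\tau-d)\nu^2+(\tau+d)^2\nu^4\geq(3\tau^2+d^2)\nu^4\geq3\tau^2\nu^4.\qedhere\]
\end{proof}

The consequences of this estimate for area growth and total curvature can be found in~\cite{Man,Man26}.

\end{document}
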